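\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mR}{\mathcal{R}}
\def\lto{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{center}
{\huge\bf Lyapounov Functions of closed Cone Fields without Smoothing.\par}
\vspace{.3cm}
-----

Claude. Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent\textbf{Abstract.}
Bernard and Suhr proved that every closed cone field has a smooth Lyapounov function which is complete in the sense of Conley, and that every hyperbolic cone field has a steep one. We give a short and self-contained proof of these theorems, singular and degenerate points included. The functions are built from explicit bump functions carried by polyhedral cones, using only sums and truncations. They are smooth from the start, so that no regularization, nonsmooth calculus or volume function is needed.

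\begin{center}
-----
\end{center}

\noindent\textbf{R\'esum\'e.}
On donne une preuve courte des th\'eor\`emes de Bernard et Suhr sur les fonctions de Lyapounov des champs de c\^ones ferm\'es. Ces fonctions sont obtenues, sans r\'egularisation, en sommant et en tronquant des fonctions explicites port\'ees par des c\^ones poly\'edraux.
\end{small}

\tableofcontents

\vspace{.6cm}

A flow on a compact space has a Lyapounov function which is strict away from its chain recurrent set \cite{Co}. A stably causal space time has a time function \cite{Ha}, and a globally hyperbolic one has a Cauchy time function \cite{Ge}. Bernard and Suhr \cite{BS} brought smooth versions of these results into a single theory, that of closed cone fields. Their theory covers continuous vector fields, differential inclusions and continuous Lorentzian metrics.

The proofs known to us for cone fields of low regularity first produce a nonsmooth object, and then regularize it. In \cite{BS} this object is the Lipschitz boundary of a trapping domain. It is smoothed chart after chart by de Rham's method, with a control on Clarke differentials, and a function is then built in a collar. Fathi and Siconolfi \cite{FS}, who treat continuous cone fields, regularize functions coming from weak KAM theory. Minguzzi \cite{Mi}, who treats closed cone fields without singular or degenerate points, averages volume functions on $M\times\Rm$, extracts an anti-Lipschitz function from a level set, and smooths it by the method of \cite{CGM}. See also \cite{FP,BS2} for approximation theorems.

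We show that the regularization can be left out. The closest earlier argument is that of Bernal and S\'anchez for smooth space times, \cite[Section 4]{BeSa1} and \cite[Section 3]{BeSa2}. From them we take the idea of adding local functions which are monotone on one side of a hypersurface, and of truncating the sum to get a step function. Their local functions come from the Lorentzian distance in convex normal neighborhoods, and they are placed along a level set of a continuous time function. A closed cone field has no such distance, and in general no time function. We replace the distance by a product of functions of one variable (Lemma \ref{bump}), and the level set by the complement of a chronological future of an enlarged cone field (Lemma \ref{urysohn}). These two lemmas take the place of Sections 4 and 5.1 of \cite{BS}, and make most of the preliminaries of that paper unnecessary.

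The remaining arguments follow \cite{BS}, with some shortcuts. They are the use of Sard's theorem, Conley's summation of countably many functions, and the exhaustion argument for steep functions (compare also \cite{MS}). We prove all of them, and no result of the papers above is used.

\section{Introduction}

Let $M$ be a second countable smooth manifold of dimension $d\geq1$, with a complete Riemannian metric. The definitions below are those of \cite{BS}.

A \emph{cone field} is a set $\mC\subset TM$ whose fibers $\mC(x)$ are convex, possibly empty, and invariant under multiplication by positive numbers. The point $x$ is \emph{singular} if $\mC(x)=T_xM$ and \emph{degenerate} if $\mC(x)=\emptyset$. The non degenerate points form the \emph{domain} $\mD(\mC)$.

\begin{defn}
A cone field $\mC$ is closed if its union with the zero section is closed and if, at each non singular point $x$, some linear form is positive on $\mC(x)$. An open enlargement of $\mC$ is a cone field which is open in $TM$ and contains $\mC$.
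\end{defn}

Throughout, $\mC$ denotes a closed cone field. Its domain is a closed set.

\begin{defn}
A smooth function $f:M\lto\Rm$ is temporal at $x$ if $df_x\cdot v>0$ for all $v\in\mC(x)$. It is a Lyapounov function if it is temporal at every point where $df\neq0$.
\end{defn}

Thus every function is temporal at a degenerate point, and none is temporal at a singular point.

Let $\mE$ be an open enlargement of $\mC$. A piecewise smooth curve is \emph{$\mE$-timelike} if all its one-sided derivatives belong to $\mE$. We write $y\in\mI^+_\mE(x)$, or $x\in\mI^-_\mE(y)$, if a non constant $\mE$-timelike curve goes from $x$ to $y$. This relation is transitive. The \emph{stable future} of $x$ and the \emph{stably recurrent set} are
$$
\mF^+_\mC(x)=\{x\}\cup\bigcap_{\mE}\mI^+_\mE(x),\qquad
\mR_\mC=\bigcap_\mE\{x: x\in\mI^+_\mE(x)\},
$$
where $\mE$ runs over the open enlargements of $\mC$. Two points of $\mR_\mC$ are in the same \emph{stable class} if each lies in the stable future of the other.

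The next two statements are Theorems 1 and 2 of \cite{BS}. We prove them in Section \ref{sec-conley}.

\begin{thm}\label{thm1}
For a closed cone field $\mC$ and points $x,x'\in M$:
\begin{itemize}
\item[(a)] $x'\in\mF^+_\mC(x)$ if and only if $\tau(x')\geq\tau(x)$ for all Lyapounov functions $\tau$.
\item[(b)] $x\in\mR_\mC$ if and only if $d\tau_x=0$ for all Lyapounov functions $\tau$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Every closed cone field $\mC$ has a Lyapounov function $\tau$ such that:
\begin{itemize}
\item[(a)] $d\tau$ does not vanish on $\mD(\mC)-\mR_\mC$.
\item[(b)] The stable classes are the non empty level sets of the restriction of $\tau$ to $\mR_\mC$.
\item[(c)] $\tau(x')>\tau(x)$ whenever $x'\in\mF^+_\mC(x)$ and $x\notin\mF^+_\mC(x')$.
\end{itemize}
\end{thm}

In particular the stable futures, the set $\mR_\mC$ and the stable classes are closed.

\subsection{Hyperbolic cone fields}

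A locally Lipschitz curve is \emph{causal} if, at almost every time, its derivative is zero or belongs to $\mC$. We write $y\in\mJ^+_\mC(x)$, or $x\in\mJ^-_\mC(y)$, if a causal curve, possibly constant, goes from $x$ to $y$. Futures and pasts of sets are defined by taking unions, and $\mJ_\mC(K,K'):=\mJ^+_\mC(K)\cap\mJ^-_\mC(K')$. The cone field $\mC$ is \emph{hyperbolic} if:
\begin{itemize}
\item[(GH1)] It has no singular point and no non constant closed causal curve.
\item[(GH2)] $\mJ_\mC(K,K')$ is compact whenever $K$ and $K'$ are.
\end{itemize}
A function $\tau$ is \emph{steep} if $d\tau_x\cdot v\geq|v|_x$ for all $(x,v)\in\mC$. In Section \ref{sec-hyp} we prove Theorem 3 of \cite{BS}:

\begin{thm}\label{thm3}
A closed cone field $\mC$ has a steep Lyapounov function if and only if it is hyperbolic. In that case $\mJ^+_\mC(x)=\mF^+_\mC(x)$ for all $x$.
\end{thm}

The complete metric is arbitrary in this statement, and hyperbolicity does not depend on it.

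\section{Preliminaries}

\subsection{On cone fields}

We will use four elementary facts.

\begin{itemize}
\item[(P1)] \emph{The set where a function $f$ is temporal is open. Over each compact subset of it, $df\cdot v\geq c|v|$ on $\mC$ for some $c>0$.} Indeed, the unit vectors of $\mC$ over a compact set form a compact set.

\item[(P2)] \emph{If each term of a locally finite sum of non negative smooth functions is either null or temporal at $x$, then so is the sum.} Indeed, a term which is null at $x$ has zero differential there.

\item[(P3)] \emph{If $v\in T_xM$ is not in $\mC(x)\cup\{0\}$, then some linear form is positive on $\mC(x)$ and negative at $v$.} To see this, separate $v$ from the closed convex cone $\mC(x)\cup\{0\}$, and add a small multiple of a form positive on $\mC(x)$.

\item[(P4)] \emph{The sets $\mI^\pm_\mE(x)$ are open.} Indeed, a timelike curve remains timelike under a $C^1$-small change of its first or last smooth piece.
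\end{itemize}

\subsection{Limit curves}

The following version of the classical limit curve lemma is needed only for Theorem \ref{thm3}.

\begin{lem}\label{limit}
If $\mC$ has no singular point, then it has a sequence of open enlargements $\mE_n$ with the following property. Let $\gamma_n:[0,T_n]\lto M$ be curves parametrized by arclength, starting in a fixed compact set, with $\dot\gamma_n\in\mE_n$ almost everywhere. Extend them by constants to $[0,\infty[$. Then, along a subsequence, $T_n\lto T\in[0,\infty]$ and $\gamma_n$ converges locally uniformly to a Lipschitz curve $\gamma$ such that $\dot\gamma\in\mC$ almost everywhere on $[0,T[$. If $T=\infty$, then $\gamma$ has no limit at infinity.
\end{lem}

\begin{proof}
Let $(x,v)\notin\mC$, $v\neq0$. By (P3) and (P1), there is a function $f$ which is temporal on a compact neighborhood $B$ of $x$ and satisfies $df_x\cdot v<0$. The open enlargement
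$$\{(y,w): y\notin B\text{ or }df_y\cdot w>0\}$$
misses an open neighborhood of $(x,v)$. Countably many of these neighborhoods cover the non zero vectors outside $\mC$. Let $\mE_n$ be the intersection of the first $n$ corresponding enlargements. A compact set of non zero vectors which misses $\mC$ then misses $\mE_n$ for large $n$.

Ascoli's theorem provides the subsequence and the curve $\gamma$. Let $f$ be temporal on a compact set $B$. For small $c>0$, the compact set of unit vectors $v$ over $B$ with $df\cdot v\leq c$ misses $\mC$, hence misses $\mE_n$ for large $n$. Integrating along $\gamma_n$ and passing to the limit, we get
\begin{equation}\label{growth}
f(\gamma(t))-f(\gamma(s))\geq c(t-s)
\quad\text{if } s<t<T \text{ and }\gamma([s,t])\subset\mathring B .
\end{equation}
So if $\gamma$ is differentiable at $t<T$, then $df\cdot\dot\gamma(t)>0$ for every $f$ which is temporal at $\gamma(t)$. Such functions exist, hence $\dot\gamma(t)\neq0$, and $\dot\gamma(t)\in\mC$ by (P3). Finally, if $T=\infty$ and $\gamma$ had a limit $p$, then \eqref{growth} would fail for a function $f$ temporal near $p$.
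\end{proof}

\section{Direct Lyapounov theory}

We prove here the ``only if'' parts of Theorem \ref{thm1}, as in \cite[Section 3]{BS}. Recall Sard's theorem: the regular values of a smooth function $M\lto\Rm$ are dense in $\Rm$.

\begin{lem}\label{level}
If $f$ is temporal on $f^{-1}(a)$, then $\mI^+_\mE(\{f\geq a\})\subset\{f>a\}$ for some open enlargement $\mE$.
\end{lem}

\begin{proof}
Take $\mE=\{(y,v):f(y)\neq a\text{ or }df_y\cdot v>0\}$. If $\gamma$ is $\mE$-timelike, then $f\circ\gamma$ has positive one-sided derivatives whenever it equals $a$. If it starts at or above $a$, it is therefore above $a$ for small positive times, and there can be no first positive time at which it equals $a$.
\end{proof}

\begin{cor}\label{direct}
Let $\tau$ be a Lyapounov function. Then $\tau\geq\tau(x)$ on $\mF^+_\mC(x)$, and $d\tau=0$ on $\mR_\mC$.
\end{cor}

\begin{proof}
For each regular value $a<\tau(x)$, the lemma gives $\mF^+_\mC(x)\subset\{\tau>a\}$. This proves the first claim.

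Assume now that $d\tau_x\neq0$. Let $\beta$ be a smooth function with compact support in $\{d\tau\neq0\}$ and $\beta(x)=1$. By (P1), $f=\tau+s\beta$ is temporal on this support for small $s$. We choose such an $s$ for which $a=\tau(x)+s$ is a regular value of $\tau$. Then $f$ is temporal on $f^{-1}(a)$ and $f(x)=a$, so $x\notin\mR_\mC$ by the lemma.
\end{proof}

\section{Step functions}\label{sec-step}

A \emph{step function} is a smooth function $\tau:M\lto[0,1]$ which is temporal on $\{0<\tau<1\}$. It is a Lyapounov function, since $d\tau$ vanishes where $\tau$ is $0$ or $1$. In this section we fix an open enlargement $\mE$ of $\mC$ and prove the statement from which the three theorems will follow.

\begin{prop}\label{step}
Let $x\in M$, and let $Z$ be a closed set disjoint from $\{x\}\cup\mI^+_\mE(x)$. There exists a step function $\tau$ which is null on $Z$ and positive at $x$, and which satisfies $\tau(x)<1$ if $x\notin\mI^+_\mE(x)$.
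\end{prop}

We fix a smooth function $\theta:\Rm\lto[0,1]$ equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$, with $\theta'>0$ on $]0,1[$. If $f$ is temporal on $\{0<f<1\}$, then $\theta\circ f$ is a step function.

\subsection{Bump functions}

A bump function at $x$ usually has to decrease somewhere. We can arrange that it does so only in the future of $x$.

\begin{lem}\label{bump}
Let $U$ be an open neighborhood of $x$. There exist a smooth function $\varphi\geq0$ supported in $U$, with $\varphi(x)>0$, and a compact set $K\subset\mI^+_\mE(x)$, such that $\varphi$ is temporal on $\{\varphi>0\}-K$.
\end{lem}

\begin{proof}
If $\mE(x)=T_xM$, then the same holds near $x$, so $x$ belongs to the open set $\mI^+_\mE(x)$. Any bump function at $x$ with compact support $K\subset U\cap\mI^+_\mE(x)$ will do.

Otherwise, we work in a chart in which $x=0$, with the Euclidean norm $\|\cdot\|$. The unit vectors outside $\mE(x)$ form a non empty compact set. By (P3), there are finitely many linear forms $\ell_1,\dots,\ell_k$, $k\geq1$, positive on $\mC(x)$, such that at each of these vectors one of the forms is negative. In other words,
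$$
P:=\{v\neq0:\ \ell_1(v)\geq0,\dots,\ell_k(v)\geq0\}\subset\mE(x).
$$
The unit vectors of $P$ form a compact set. Hence we can choose a ball $B=\{\|y\|\leq2r\}\subset U$ such that, for all $y\in B$, we have $P\subset\mE(y)$ and the functions $\ell_j$ are temporal at $y$. The segment from $0$ to a point of $P\cap B$ is timelike, so $P\cap B\subset\mI^+_\mE(x)$. As $\epsilon$ decreases to $0$, the compact sets
$$
K_\epsilon=\{y:\ r\leq\|y\|\leq2r,\ \ \ell_j(y)\geq-\epsilon\text{ for all }j\}
$$
decrease to a subset of $P\cap B$. We fix $\epsilon>0$ such that $K:=K_\epsilon$ lies in the open set $\mI^+_\mE(x)$.

Let $h(t)=e^{-1/t}$ for $t>0$ and $h(t)=0$ for $t\leq0$. Let $\chi\geq0$ be smooth, supported in $B$, and equal to $1$ on $\{\|y\|\leq r\}$. We set
$$
\varphi(y)=\chi(y)\prod_{j=1}^k h(\ell_j(y)+\epsilon).
$$
Then $\varphi(0)>0$. If $\varphi(y)>0$ and $y\notin K$, then $\|y\|<r$, and
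$$
d\varphi_y=\varphi(y)\sum_{j=1}^k\frac{\ell_j}{(\ell_j(y)+\epsilon)^2}
$$
is positive on $\mC(y)$.
\end{proof}

\subsection{Trapping domains}

An open set $A$ is a \emph{trapping domain} for $\mE$ if $\mI^+_\mE(A)\subset A$. Such sets satisfy a monotone form of Urysohn's lemma.

\begin{lem}\label{urysohn}
If the closed set $K$ is contained in the trapping domain $A$, then some step function $\sigma$ equals $1$ on $K$ and $0$ outside $A$.
\end{lem}

\begin{proof}
For $p\notin A$, the past $\mI^-_\mE(p)$ is disjoint from $A$. Lemma \ref{bump}, applied to $-\mC$ and $-\mE$, thus gives a smooth function $\psi_p\geq0$ with $\psi_p(p)=2$ which is temporal for $-\mC$ on $\{\psi_p>0\}\cap A$. We take its support disjoint from $K$ and within distance $1$ of $p$.

Write the closed set $M-A$ as a locally finite union of compact sets. Cover each of them by finitely many sets $\{\psi_p>1\}$, with $p$ in that compact set. Closed balls are compact, so each contains finitely many selected points, and the sum $\psi$ of the selected functions is locally finite.

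We have $\psi=0$ on $K$ and $\psi>1$ outside $A$. The set $\{0<\psi<1\}$ is therefore contained in $A$, and $1-\psi$ is temporal for $\mC$ on this set, by (P2) applied to $-\mC$. We take $\sigma=\theta\circ(1-\psi)$.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

Let $\varphi$ and $K$ be given by Lemma \ref{bump} with $U=M-Z$, and normalize $\varphi(x)=1/2$. Let $\sigma$ be given by Lemma \ref{urysohn} for $K$ and the trapping domain $A=\mI^+_\mE(x)$. We set
$$
\tau=\theta\circ(\varphi+\sigma).
$$
A point where $0<\varphi+\sigma<1$ satisfies $\sigma<1$, hence is not in $K$. Each of $\varphi$ and $\sigma$ is thus null or temporal at this point, and their sum is temporal by (P2). So $\tau$ is a step function. It is null on $Z$ and positive at $x$. If $x\notin A$, then $\tau(x)=\theta(1/2)<1$. \qed

\section{Existence of Lyapounov functions}

\subsection{Conley theory}\label{sec-conley}

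Proposition \ref{step}, with $Z=\{x'\}$ or $Z=\emptyset$ and a suitable enlargement, gives:
\begin{itemize}
\item[(i)] If $x'\notin\mF^+_\mC(x)$, then $\tau(x')<\tau(x)$ for some step function $\tau$.
\item[(ii)] If $x\notin\mR_\mC$, then $0<\tau(x)<1$ for some step function $\tau$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (a) follows from Corollary \ref{direct} and (i). For (b) it remains to find, given $x\notin\mR_\mC$, a Lyapounov function with $d\tau_x\neq0$. If $x\in\mD(\mC)$, the function of (ii) is one, because it is temporal at $x$. If $x\notin\mD(\mC)$, we use that all smooth functions supported in the open set $M-\mD(\mC)$ are Lyapounov functions.
\end{proof}

The last observation, with Corollary \ref{direct}, also shows that $\mR_\mC\subset\mD(\mC)$. Consequently no Lyapounov function is temporal at a point of $\mR_\mC$, and step functions take only the values $0$ and $1$ on $\mR_\mC$.

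\begin{proof}[Proof of Theorem \ref{thm2}]
For a given $\tau$, the inequalities in (i) and (ii) define open subsets of $M\times M$ and of $M$. These spaces are second countable, so there is a sequence $\tau_i$ of step functions which suffices for all instances of (i) and (ii). We set $\tau=\sum_i a_i\tau_i$, where $0<a_{i+1}\leq a_i/3$ and the $a_i$ decrease fast enough for the series to converge in every $C^k$ on compact sets.

If $d\tau_x\neq0$, then some $\tau_i$ has non zero differential at $x$, hence is temporal at $x$. The other differentials are non negative on $\mC(x)$, so $\tau$ is temporal at $x$. Thus $\tau$ is a Lyapounov function. In the same way, (ii) shows that $\tau$ is temporal outside $\mR_\mC$, which implies (a).

Under the hypothesis of (c), we have $\tau_i(x')\geq\tau_i(x)$ for all $i$ by Corollary \ref{direct}, and one of these inequalities is strict by (i). This proves (c).

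By Corollary \ref{direct}, $\tau$ is constant on stable classes. If $x,x'\in\mR_\mC$ are in different classes, then by (i) there is a first index $j$ with $\tau_j(x)\neq\tau_j(x')$. These two values are $0$ and $1$, so
$$|\tau(x)-\tau(x')|\geq a_j-\sum_{i>j}a_i\geq a_j/2>0.$$
This proves (b).
\end{proof}

\subsection{Hyperbolic cone fields}\label{sec-hyp}

For a compact set $L$, let $\mC_L$ be the closed cone field which coincides with $\mC$ over $L$ and is empty elsewhere.

\begin{lem}\label{local}
Let $\mC$ be hyperbolic, let $L$ and $Z$ be compact, and let $x\in L-\mJ_\mC(Z,Z)$. Then $\mC_L$ has a Lyapounov function which is null on $Z$ and temporal at $x$.
\end{lem}

\begin{proof}
Up to changing the signs of $\mC$ and of the function, we can assume that $\mJ^+_\mC(x)$ is disjoint from $Z$. In particular $x\notin Z$. Let $\mE_n$ be the enlargements of $\mC_L$ given by Lemma \ref{limit}. By Proposition \ref{step}, it is enough to show that $\mI^+_{\mE_n}(x)$ misses $Z\cup\{x\}$ for some $n$.

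If not, there is for each $n$ an $\mE_n$-timelike curve of length $T_n>0$ from $x$ to $Z\cup\{x\}$. When this curve is a loop, we repeat it until $T_n\geq n$. We parametrize by arclength and take a limit $\gamma$ as in Lemma \ref{limit}. If $T$ were finite, $\gamma(T)$ would belong to $Z\cap\mJ^+_\mC(x)$. So $T=\infty$, and $\gamma$ is a causal curve in the compact set $L$ which has no limit at infinity. It thus has two distinct accumulation points $p$ and $q$ at infinity.

The sets $\mJ^\pm_\mC(y)$ are closed. Indeed, by (GH2), $\mJ^+_\mC(y)\cap Y=\mJ_\mC(\{y\},Y)\cap Y$ is compact for each compact set $Y$, and similarly for the past. Hence $q\in\mJ^+_\mC(\gamma(t))$ for all $t$. This means that $\gamma$ lies in $\mJ^-_\mC(q)$, so $p\in\mJ^-_\mC(q)$. By symmetry $q\in\mJ^-_\mC(p)$, which contradicts (GH1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume that $\mC$ is hyperbolic. By (GH2), we can exhaust $M$ by compact sets $K_i$ such that $K_{-1}=K_0=\emptyset$ and $K_i\subset\mJ_\mC(K_i,K_i)\subset\mathring K_{i+1}$. For $i\geq1$, Lemma \ref{local} applies with $L=K_i$ and $Z=K_{i-2}$ at each point of the compact set $S_i=K_i-\mathring K_{i-1}$. Adding finitely many of the functions it provides, we get a smooth function $f_i$ which is null on $K_{i-2}$, is temporal on $S_i$, and satisfies $df_i\geq0$ on $\mC$ over $K_i$.

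We choose $a_i>0$ inductively so that $a_1f_1+\dots+a_if_i$ is steep over $K_i$. This is possible: adding $a_if_i$ preserves steepness over $K_{i-1}$, and by (P1) it yields steepness over $S_i$ when $a_i$ is large. On $\mathring K_i$, the sum $\tau=\sum_j a_jf_j$ reduces to its first $i+1$ terms. It is therefore smooth and steep. Since $\mC$ contains no zero vector, $\tau$ is a Lyapounov function.

Conversely, let $\tau$ be a steep Lyapounov function. No cone $\mC(x)$ contains two opposite unit vectors, and closed causal curves have zero length. This is (GH1). Let $\mE_n$ be given by Lemma \ref{limit}, and consider the open enlargements
$$\mE'_n=\mE_n\cap\{(x,v):d\tau_x\cdot v>|v|_x/2\}.$$
Assume that $x_n\lto x$, $y_n\lto y$, and that a causal or $\mE'_n$-timelike curve goes from $x_n$ to $y_n$. The length of this curve is at most $2(\tau(y_n)-\tau(x_n))$, which is bounded. Hence $y\in\mJ^+_\mC(x)$ by Lemma \ref{limit}.

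This shows first that $\mF^+_\mC(x)\subset\mJ^+_\mC(x)$. The reverse inclusion follows from Theorem \ref{thm1}(a), because Lyapounov functions are non decreasing along causal curves. It also shows that $\mJ^\pm_\mC(K)$ is closed when $K$ is compact. For non empty compact sets $K$ and $K'$, the set $\mJ_\mC(K,K')$ is then closed, and its points are within distance $\max_{K'}\tau-\min_K\tau$ of $K$. The metric being complete, (GH2) holds.
\end{proof}

\section{Final remark on smooth trapping domains}

In \cite{BS}, Lyapounov functions are deduced from the existence of smooth trapping domains. One can now go the other way.

Let $A$ be a trapping domain for an open enlargement $\mE$, and let $x\in\partial A\cap\mD(\mC)$. Let $F$ be a closed set contained in $A$, and $Z$ a closed set disjoint from $\bar A$. For $y\in\mI^+_\mE(x)$, the open set $\mI^-_\mE(y)$ contains $x$, hence meets $A$. So $\mI^+_\mE(x)\subset A$, and we can repeat the proof of Proposition \ref{step} with this domain $A$ and with $K\cup F$ in place of $K$. We get a step function $\tau$ equal to $1$ on $F$ and to $0$ on $Z$, with $0<\tau(x)<1$.

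By Lemma \ref{level}, the set $\{\tau>\tau(x)\}$ is a trapping domain for some open enlargement of $\mC$. It contains $F$ and its closure misses $Z$. Near $\mD(\mC)$ its boundary is a regular level of $\tau$, which passes through $x$. This is the smoothing statement \cite[Proposition 4.1]{BS}, for a marked point in the domain of $\mC$.

\end{document}
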